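\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\title{Fluctuations of a Finite State Many Player Game\\ via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bayraktar and Cohen on the Gaussian fluctuations of the
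equilibrium empirical measure in a finite state $n$-player game. The maximum principle for Markov
chains shows that the value function is uniformly within $\calO(n^{-1})$ of the solution of the
master equation, and the fluctuations then follow path by path from Gr\"onwall's inequality. No
energy estimate, second particle system, or lower bound on the rates is needed. We also prove the
required regularity of the master equation without linearizing the mean field game.

\medskip
\noindent{\bf Keywords:} Mean field games, master equation, fluctuations, maximum principle,
Markov chains.

\noindent{\bf AMS Classification:} 91A06, 91A15, 60F17, 60J27, 49N80.
\end{abstract}

\section{Introduction}\label{sec1}

We study a symmetric game in which $n$ players move among $d$ states during a finite time
interval. A player chooses its own jump rates and pays a cost that depends on the empirical
distribution of the others. Bayraktar and Cohen \cite{BC} proved that in equilibrium the empirical
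measure has Gaussian fluctuations, described by a linear stochastic differential equation. Two
further theorems in \cite{BC} support this main result: the value function is within
$\calO(n^{-1})$ of the solution of the master equation, and that solution is regular when the
costs are monotone. We give simpler proofs of all three, under somewhat weaker hypotheses.

Mean field games (MFGs) go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e, and Caines
\cite{HMC}. Cardaliaguet, Delarue, Lasry, and Lions \cite{CDLL} proved the convergence of
$n$-player diffusion games by observing that a smooth solution of the master equation almost
solves the $n$-player system. Delarue, Lacker, and Ramanan \cite{DLR} built on this to obtain a
central limit theorem.

The finite state model is due to Gomes, Mohr, and Souza \cite{GMS}, who proved convergence for
short horizons. Arbitrary horizons and fluctuations were treated in \cite{BC} and, independently,
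by Cecchin and Pelino \cite{CP}. Both papers adapt the scheme of \cite{CDLL}. They estimate the
squared error in the value function along the equilibrium trajectories, couple those trajectories
with a second particle system driven by the master equation, and prove a limit theorem for the
second system. Both obtain regularity from a linearized forward-backward system. More recently,
Gangbo, Munoz, Wu, and Zhang \cite{GMWZ} solved a related master equation on graphs by proving
that its characteristics depend differentiably on the initial data. For diffusion games, Jackson
and M\'esz\'aros \cite{JM} derive regularity from estimates on the $n$-player system.

Our argument rests on the following observation. The equation for the error in the value function
contains two kinds of differences. Those in the measure variable carry a factor $n-1$, but they
form a Markov generator, which the maximum principle disposes of. Those in the player's own state
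are bounded by twice the maximum of the error. Gr\"onwall's inequality therefore closes in the
maximum norm (Theorem \ref{thm21}). The energy method is designed to absorb a spatial gradient,
and on a finite state space there is none to absorb. Once the equilibrium rates are known up to
$\calO(n^{-1})$ at \emph{every} configuration, the equilibrium empirical measure can be analyzed
directly (Theorem \ref{thm22}). For the regularity (Theorem \ref{thm31}), we note that a convex
combination of two solutions of the MFG system solves it up to a quadratic error. A single
stability estimate then makes the solution of the master equation both semiconvex and semiconcave.

The tools themselves are not new. The idea of inserting the master equation into the $n$-player
system is from \cite{CDLL}. The maximum principle is used in \cite{GMS} to bound the value
functions, and Cecchin \cite{Cec} views the cooperative $n$-agent equation as a finite difference
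scheme. The proof of Theorem \ref{thm22} from Theorem \ref{thm21} is Kurtz's argument for density
dependent chains (\cite{Kurtz}, \cite[Chapter 11]{EK}), which we give in full. The stability
estimate is the duality computation of \cite{LL} with error terms; see \cite{SW} for residual
bounds in numerical analysis. That semiconvexity and semiconcavity give a Lipschitz gradient is
classical \cite{CS}, and familiar for value functions of convex control problems. Our contribution
is to apply the maximum principle to the error, and convex combinations to the MFG system itself.

Section \ref{sec2} describes the game and proves the two limit theorems. Section \ref{sec3}, which
is not needed for those proofs, verifies their hypotheses for monotone games. The appendix contains
a calculus lemma.

\subsection{Notation}
Let $d\ge2$ and $[d]=\{1,\dots,d\}$. We write $e_x$ for the coordinate vectors of $\R^d$, and
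$e_{xy}=e_y-e_x$. The Euclidean and maximum norms are $\|\cdot\|$ and $|\cdot|_\infty$. The
simplex of probability vectors is $\calP$, and $\calP^n=\calP\cap n^{-1}\mathbb{Z}^d$. Functions
on $\calP$ are differentiated along $\calM=\{v\in\R^d:\sum_xv_x=0\}$, and their gradients are taken
in $\calM$. For $u\in\R^d$, put $\Delta_xu=(u_y-u_x)_{y\in[d]}$. A \emph{rate matrix} has
nonnegative off-diagonal entries and zero row sums. A \emph{classical} solution is a continuously
differentiable one. The letter $C$ and the symbol $\calO$ involve deterministic constants that
depend only on the data and the constants in the assumptions, and never on $n$, the time, or the
state.

\section{The $n$-player game and its limit}\label{sec2}

\subsection{The model}
Fix $T>0$ and $n\ge2$. Player $i$ has state $X^{n,i}(t)\in[d]$ and observes
$\mu^{n,i}(t)=\frac1{n-1}\sum_{j\ne i}e_{X^{n,j}(t)}$. While in state $x$, it selects a vector
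$a$ from a given set $A_x\subseteq\{a\in\calM:a_y\ge0\text{ for }y\ne x\}$ and jumps to $y\ne x$ at
rate $a_y$. It seeks to minimize
\[
\E\Big[\int_0^Tf(X^{n,i}(t),\mu^{n,i}(t),a(t))\,dt+g(X^{n,i}(T),\mu^{n,i}(T))\Big].
\]

\subsection{The HJB equation and the maximum principle}
The Hamiltonian is
\[
H(x,\eta,p)=\inf_{a\in A_x}\Big\{f(x,\eta,a)+\sum_{y\ne x}a_yp_y\Big\}.
\]
\begin{assumption}\label{as21}
The infimum is attained at a unique point $a^*(x,\eta,p)$.
\end{assumption}
\noindent This assumption stands throughout the paper. The value function $V^n$ of the symmetric
equilibrium is defined on $[0,T]\times[d]\times\calP^{n-1}$ and solves
\begin{equation}\label{HJB}\tag{HJB($n$)}
-\partial_tV^n=\calL^n_tV^n+H(x,\eta,\Delta_xV^n(t,\cdot,\eta)),\qquad V^n(T,\cdot,\cdot)=g;
\end{equation}
see \cite{GMS,BC}. Here
\begin{align*}
\calL^n_t\phi(x,\eta)&=\sum_{y\ne z}\eta_y\,\al^n_{yz}\big(t,\eta+\tfrac1{n-1}e_{yx}\big)\,
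D^{n,y,z}\phi(x,\eta),\\
D^{n,y,z}\phi(x,\eta)&=(n-1)\big[\phi\big(x,\eta+\tfrac1{n-1}e_{yz}\big)-\phi(x,\eta)\big],\\
\al^n_{yz}(t,\eta)&=a^*_z(y,\eta,\Delta_yV^n(t,\cdot,\eta)),
\end{align*}
and terms with $\eta_y=0$ are omitted. The equilibrium is the Markov chain in which player $i$
jumps from $x$ to $y$ at rate $\al^n_{xy}(t,\mu^{n,i}(t))$. Once $V^n$ is given, $\calL^n_t$ is a
rate matrix on the finite set $[d]\times\calP^{n-1}$. Its entries are of order $n$, but the
following bound does not depend on their size.

\begin{lemma}[maximum principle]\label{lem21}
Let $L(t)$ be rate matrices on a finite set, continuous in $t\in[t_0,T]$. If $\phi$ is continuously
differentiable and $-\dot\phi=L\phi+R$, then
\[
|\phi(t)|_\infty\le|\phi(T)|_\infty+\int_t^T|R(s)|_\infty\,ds,\qquad t\in[t_0,T].
\]
\end{lemma}
\begin{proof}
The transition matrices $\Pi(t,s)$ generated by $L$ are stochastic and satisfy
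$\partial_s\Pi(t,s)=\Pi(t,s)L(s)$. Hence $\partial_s[\Pi(t,s)\phi(s)]=-\Pi(t,s)R(s)$. Integrate over
$s\in[t,T]$, and use that stochastic matrices do not increase $|\cdot|_\infty$.
\end{proof}

\subsection{The master equation}\label{sec23}
The master equation, for $U:[0,T]\times[d]\times\calP\to\R$, is
\begin{equation}\label{ME}\tag{ME}
-\partial_tU=b(t,\eta)\cdot\nabla_\eta U+H(x,\eta,\Delta_xU(t,\cdot,\eta)),\qquad U(T,\cdot,\cdot)=g,
\end{equation}
where
\[
\al^*_{xy}(t,\eta)=a^*_y(x,\eta,\Delta_xU(t,\cdot,\eta)),\qquad
b(t,\eta)=\al^*(t,\eta)^\top\eta=\sum_{x\ne y}\eta_x\al^*_{xy}(t,\eta)\,e_{xy}.
\]
The limiting flow of measures solves
\begin{equation}\label{flow}
\dot\mu(t)=b(t,\mu(t)),\qquad\mu(0)=\mu_0\in\calP.
\end{equation}
If $\al^*$ is continuous, and Lipschitz in $\eta$ uniformly in $t$, then \eqref{flow} has a unique
solution in $\calP$. Indeed, extend $\al^*(t,\cdot)$ to $\R^d$ by composing it with the projection
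onto $\calP$. The unique solution of the extended equation satisfies a Kolmogorov forward equation,
and so remains in $\calP$.

\subsection{Convergence of the value functions}
\begin{assumption}\label{as22}
\begin{enumerate}
\item The equations \eqref{HJB} and \eqref{ME} have classical solutions $V^n$ and $U$.
\item The gradient $\nabla_\eta U$ is bounded, and is Lipschitz in $\eta$ uniformly in $t$.
\item For each $M>0$, on $\calP\times[-M,M]^d$ the function $a^*(x,\cdot,\cdot)$ is Lipschitz, and
$H(x,\eta,p)$ is Lipschitz in $p$ uniformly in $\eta$.
\end{enumerate}
\end{assumption}
\noindent These are the hypotheses of \cite[Section 2.4]{BC}, except that we require neither
uniqueness of the solutions nor a positive lower bound on the rates. Put $c_U=\max|U|$. Note that
$\al^*$ and $b$ are bounded, and Lipschitz in $\eta$ uniformly in $t$.

\begin{theorem}\label{thm21}
Under Assumptions \ref{as21} and \ref{as22} there is $C>0$ such that, for all $n\ge2$,
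$t\in[0,T]$, $x,y\in[d]$, and $\eta\in\calP^{n-1}$,
\begin{equation}\label{unif}
|V^n(t,x,\eta)-U(t,x,\eta)|+|\al^n_{xy}(t,\eta)-\al^*_{xy}(t,\eta)|\le\frac Cn .
\end{equation}
\end{theorem}
\begin{proof}
Let $W=V^n-U$ and $w(t)=\max_{x\in[d],\,\eta\in\calP^{n-1}}|W(t,x,\eta)|$. Subtracting \eqref{ME}
from \eqref{HJB} gives
\[
-\partial_tW=\calL^n_tW+R,\qquad W(T,\cdot,\cdot)=0,
\]
where
\[
R=\big[\calL^n_tU-b\cdot\nabla_\eta U\big]+\big[H(x,\eta,\Delta_xV^n)-H(x,\eta,\Delta_xU)\big].
\]
Consider a time at which $w(t)\le1$. Then every argument $p$ of $a^*$ and $H$ lies in
$[-2c_U-2,2c_U+2]^d$. Since $|\Delta_xW|_\infty\le2w(t)$, Assumption \ref{as22} yields
\begin{align*}
\big|\al^n_{yz}\big(t,\eta+\tfrac1{n-1}e_{yx}\big)-\al^*_{yz}(t,\eta)\big|&\le C\big(w(t)+n^{-1}\big),\\
|D^{n,y,z}U-e_{yz}\cdot\nabla_\eta U|&\le Cn^{-1},\\
|H(x,\eta,\Delta_xV^n)-H(x,\eta,\Delta_xU)|&\le Cw(t).
\end{align*}
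As $\al^*$ and $D^{n,y,z}U$ are bounded, we get $|R|\le C_0(w(t)+n^{-1})$, with $C_0$ independent
of $n$.

Let $[t_n,T]\subseteq[0,T]$ be the largest interval ending at $T$ on which $w\le1$. By Lemma
\ref{lem21} and Gr\"onwall's inequality,
\[
w(t)\le C_0\int_t^T\big(w(s)+n^{-1}\big)\,ds,\qquad\text{and hence}\qquad w(t)\le\frac{e^{C_0T}}n,
\qquad t\in[t_n,T].
\]
If $n>e^{C_0T}$, then $w(t_n)<1$, so $t_n=0$ by continuity. For such $n$, \eqref{unif} follows from
this bound and the Lipschitz property of $a^*$. Enlarging $C$ covers the finitely many other $n$.
\end{proof}

\begin{remark}
The estimates stated in \cite[Section 2.4]{BC} are averages of \eqref{unif}. Thus, with $W$ as above,
\[
\sup_{t\le T}\E\big|W(t,X^{n,i}(t),\mu^{n,i}(t))\big|^2
+\int_0^T\E\big\|\Delta_{X^{n,i}(t)}W(t,\cdot,\mu^{n,i}(t))\big\|^2dt\le\frac C{n^2},
\]
and for any configuration the mean of $|W|$ over the $n$ players is at most $C/n$.
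\end{remark}

\subsection{The fluctuation theorem}
Let $\mu^n(t)=\frac1n\sum_ie_{X^{n,i}(t)}$ be the equilibrium empirical measure, let $\mu$ solve
\eqref{flow}, and set $\psi^n=\sqrt n(\mu^n-\mu)$. As in \cite{BC}, we suppose that $\psi^n(0)$
converges in law to some $\psi_0$. This holds, for instance, if the initial states are independent
with law $\mu_0$. To identify the limit we need one more derivative of $a^*$.

\begin{assumption}\label{as23}
On $\calP\times[-2c_U,2c_U]^d$, the derivatives $\nabla_\eta a^*$ and $\nabla_pa^*$ exist and are
Lipschitz in $(\eta,p)$.
\end{assumption}
\noindent For $v\in\calM$, let $v\otimes\nabla_\eta\al^*$ be the matrix with entries
$v\cdot\nabla_\eta\al^*_{xy}$.

\begin{theorem}\label{thm22}
Under Assumptions \ref{as21} and \ref{as22},
\begin{equation}\label{bounded}
\lim_{k\to\infty}\sup_n\PP\Big(\sup_{t\le T}\|\psi^n(t)\|>k\Big)=0.
\end{equation}
If Assumption \ref{as23} holds as well, then $\psi^n$ converges in law, as a process on $[0,T]$, to
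the unique solution of
\begin{equation}\label{SDE}
d\psi(t)=\Big[\al^*(t,\mu(t))^\top\psi(t)+\big(\psi(t)\otimes\nabla_\eta\al^*(t,\mu(t))\big)^\top\mu(t)\Big]dt
+\Sigma(t)\,dB(t)
\end{equation}
with $\psi(0)=\psi_0$. Here $B$ is a standard $d$-dimensional Brownian motion independent of
$\psi_0$, and $\Sigma(t)$ is the nonnegative square root of
\[
\Sigma^2(t)=\sum_{x\ne y}\mu_x(t)\al^*_{xy}(t,\mu(t))\,e_{xy}e_{xy}^\top .
\]
More precisely, there are copies of $\psi^n$ and $\psi$ on one probability space such that
$\sup_{t\le T}\|\psi^n(t)-\psi(t)\|\to0$ almost surely.
\end{theorem}

Written out, $(\Sigma^2)_{xy}=-\mu_x\al^*_{xy}-\mu_y\al^*_{yx}$ for $x\ne y$, and
$(\Sigma^2)_{xx}=\sum_{z\ne x}(\mu_z\al^*_{zx}+\mu_x\al^*_{xz})$, as in \cite[Section 2.5]{BC}.

\begin{proof}
{\bf Representation.} For $x\ne y$, the chain $\mu^n$ jumps from $\eta$ to $\eta+\frac1ne_{xy}$ at
rate $n\la^n_{xy}(t,\eta)$, where
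\[
\la^n_{xy}(t,\eta)=\eta_x\,\al^n_{xy}\Big(t,\frac{n\eta-e_x}{n-1}\Big)
\]
(zero if $\eta_x=0$). Put $\la_{xy}(t,\eta)=\eta_x\al^*_{xy}(t,\eta)$, so that
$b=\sum_{x\ne y}\la_{xy}e_{xy}$. By Theorem \ref{thm21} and the Lipschitz property of $\al^*$,
\begin{equation}\label{rates}
|\la^n_{xy}-\la_{xy}|\le C/n\qquad\text{on }[0,T]\times\calP^n.
\end{equation}
In particular, there is a constant $\Lambda$ larger than all the $T\la^n_{xy}$ and $T\la_{xy}$.

Let $P^n_{xy}$, $x\ne y$, be unit rate Poisson processes, independent of each other and of
$\mu^n(0)$. We realize the chain through its time change equation
\begin{equation}\label{clock}
\mu^n(t)=\mu^n(0)+\frac1n\sum_{x\ne y}e_{xy}P^n_{xy}\big(n\tau^n_{xy}(t)\big),\qquad
\tau^n_{xy}(t)=\int_0^t\la^n_{xy}(s,\mu^n(s))\,ds
\end{equation}
(\cite[Section 6.4]{EK}, \cite{And}). This equation is solved from one jump to the next, and its
solution has the required rates because exponential waiting times are memoryless.

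By Donsker's theorem, the processes $Z^n_{xy}(r)=n^{-1/2}(P^n_{xy}(nr)-nr)$ converge in law to
standard Brownian motions $B_{xy}$. By independence, the convergence is joint with that of
$\psi^n(0)$, and $\psi_0$ and the $B_{xy}$ are mutually independent. Skorokhod's representation
theorem allows us to assume that, almost surely,
\begin{equation}\label{skor}
\psi^n(0)\to\psi_0\qquad\text{and}\qquad Z^n_{xy}\to B_{xy}\ \text{ uniformly on }[0,\Lambda].
\end{equation}
We fix an outcome for which \eqref{skor} holds and argue deterministically.

\medskip\noindent{\bf Boundedness.} Let $M^n(t)=\sum_{x\ne y}e_{xy}Z^n_{xy}(\tau^n_{xy}(t))$. From
\eqref{flow}, \eqref{rates}, and \eqref{clock},
\begin{equation}\label{psi}
\psi^n(t)=\psi^n(0)+M^n(t)+\sqrt n\int_0^t\big[b(s,\mu^n(s))-b(s,\mu(s))\big]ds+\calO(n^{-1/2}).
\end{equation}
By \eqref{skor}, the first two terms are bounded uniformly in $n$ and $t$. The third has norm at
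most $C\int_0^t\|\psi^n(s)\|ds$. Gr\"onwall's inequality gives
\[
S:=\sup_n\sup_{t\le T}\|\psi^n(t)\|<\infty .
\]
Since this holds almost surely, \eqref{bounded} follows.

\medskip\noindent{\bf Convergence.} We now have $\|\mu^n-\mu\|\le Sn^{-1/2}$. Together with
\eqref{rates}, this shows that $\tau^n_{xy}(t)\to\tau_{xy}(t):=\int_0^t\la_{xy}(s,\mu(s))ds$
uniformly in $t$. By \eqref{skor} and the uniform continuity of $B_{xy}$ on $[0,\Lambda]$,
\[
M^n(t)\to M(t):=\sum_{x\ne y}e_{xy}B_{xy}(\tau_{xy}(t))\qquad\text{uniformly in }t.
\]
Under Assumptions \ref{as22} and \ref{as23}, the chain rule shows that the derivative $D_\eta b$ is
bounded and Lipschitz in $\eta$, uniformly in $t$. With $J(s)=D_\eta b(s,\mu(s))$, the third term in
\eqref{psi} is therefore $\int_0^tJ(s)\psi^n(s)ds+\calO(S^2n^{-1/2})$. Let $\psi$ be the unique
solution of the linear equation
\begin{equation}\label{limit}
\psi(t)=\psi_0+M(t)+\int_0^tJ(s)\psi(s)\,ds.
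\end{equation}
Subtract \eqref{limit} from \eqref{psi} and apply Gr\"onwall's inequality once more:
\[
\sup_{t\le T}\|\psi^n(t)-\psi(t)\|\le
C\Big(\|\psi^n(0)-\psi_0\|+\sup_{t\le T}\|M^n(t)-M(t)\|+\frac{1+S^2}{\sqrt n}\Big)\longrightarrow0.
\]

It remains to recognize \eqref{limit}. Differentiating $b=(\al^*)^\top\eta$ shows that
$J(t)\psi(t)$ is the drift in \eqref{SDE}. The process $M$ is continuous, centered, Gaussian, and
independent of $\psi_0$, with independent increments and covariance $\int_0^t\Sigma^2(s)ds$ at time
$t$. Thus $(\psi_0,M)$ has the law of $(\psi_0,\int_0^\cdot\Sigma\,dB)$, and $\psi$ has the law of
the solution of \eqref{SDE}.
\end{proof}

\section{Conditions under which Theorems \ref{thm21} and \ref{thm22} apply}\label{sec3}

We now verify Assumptions \ref{as22} and \ref{as23} for monotone games.

\begin{assumption}\label{as31}
\begin{enumerate}
\item (separation) We have $f(x,\eta,a)=f_1(x,a)+f_2(x,\eta)$, so that
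$H(x,\eta,p)=H_1(x,p)+f_2(x,\eta)$.
\item (smoothness) The maps $F(\eta)=(f_2(x,\eta))_{x\in[d]}$ and $G(\eta)=(g(x,\eta))_{x\in[d]}$
have Lipschitz derivatives. Each $H_1(x,\cdot)$ has locally Lipschitz second derivatives.
\item (monotonicity) For all $\eta,\eta'\in\calP$,
\[
(\eta-\eta')\cdot(F(\eta)-F(\eta'))\ge0,\qquad(\eta-\eta')\cdot(G(\eta)-G(\eta'))\ge0.
\]
\end{enumerate}
\end{assumption}
\noindent Section 3 of \cite{BC} asks in addition for a positive minimal rate and for strict
concavity of $H_1$. We use neither.

\begin{theorem}\label{thm31}
Under Assumptions \ref{as21} and \ref{as31}, the equation \eqref{ME} has a unique classical solution
$U$. Its gradient $\nabla_\eta U$ is continuous on $[0,T]\times[d]\times\calP$ and Lipschitz in
$\eta$, uniformly in $t$. Moreover, Assumptions \ref{as22} and \ref{as23} hold.
\end{theorem}

The proof comes after two lemmas. For $u\in\R^d$ set
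\[
\sfH_x(u)=H_1(x,\Delta_xu)=\min_{a\in A_x}\{f_1(x,a)+a\cdot u\}.
\]
This function is concave, and the minimizer is a supergradient. Therefore $Q_x(u):=\nabla\sfH_x(u)$
equals $a^*(x,\eta,\Delta_xu)$, and the matrix $Q(u)$ with rows $Q_x(u)$ is a rate matrix. Also,
\begin{equation}\label{linear}
\sfH(u)=\sfH(0)+\Big(\int_0^1Q(\theta u)\,d\theta\Big)u,
\end{equation}
and the integral is again a rate matrix. The MFG system started from
$(t_0,\eta)\in[0,T]\times\calP$ is
\begin{equation}\label{MFG}
\dot\mu=Q(u)^\top\mu,\qquad-\dot u=\sfH(u)+F(\mu),\qquad\mu(t_0)=\eta,\qquad u(T)=G(\mu(T)).
\end{equation}
Let $K=\max_\calP|G|_\infty+T\max_\calP|\sfH(0)+F|_\infty$ and $\calK=\calP\times[-K,K]^d$.

\begin{lemma}\label{lem31}
The system \eqref{MFG} has a solution, and every solution takes values in $\calK$.
\end{lemma}
\begin{proof}
Given a continuous $\nu:[t_0,T]\to\calP$, solve $-\dot u=\sfH(u)+F(\nu)$ backward from
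$u(T)=G(\nu(T))$. By \eqref{linear} and Lemma \ref{lem21}, $|u|_\infty\le K$ for as long as the
solution exists, so it exists on $[t_0,T]$. The forward equation in \eqref{MFG} then gives a path
$\mu$ in $\calP$ whose Lipschitz constant is bounded independently of $\nu$. The map
$\nu\mapsto\mu$ is continuous in the uniform norm, by Gr\"onwall's inequality, and has relatively
compact range. Schauder's theorem provides a fixed point. The same bound on $u$ applies to any
solution.
\end{proof}

Call a continuously differentiable path $(\hat\mu,\hat u):[t_0,T]\to\calK$ an
\emph{$\eps$-solution} of \eqref{MFG} if each of the four equalities there holds up to an error of
norm at most $\eps$.

\begin{lemma}[stability]\label{lem32}
If $(\mu,u)$ is a solution and $(\hat\mu,\hat u)$ is an $\eps$-solution of \eqref{MFG}, then
\[
\sup_{[t_0,T]}\big(\|\hat\mu-\mu\|+\|\hat u-u\|\big)\le C\eps .
\]
\end{lemma}
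\begin{proof}
Put $\rho=\hat\mu-\mu$, $v=\hat u-u$, and $r=\eps+\sup\|\rho\|$. Gr\"onwall's inequality for the
backward equation gives $\sup\|v\|\le Cr$, so it is enough to show that $r\le C\eps$. Let
$m_x=\min(\mu_x,\hat\mu_x)$ and
\[
\gamma=\sum_xm_x\|Q_x(\hat u)-Q_x(u)\|.
\]
Since
$\hat\mu_xQ_x(\hat u)-\mu_xQ_x(u)=m_x(Q_x(\hat u)-Q_x(u))+\rho_x^+Q_x(\hat u)-\rho_x^-Q_x(u)$, the
forward equation gives $\|\dot\rho\|\le\gamma+C\|\rho\|+\eps$. Hence
\begin{equation}\label{forward}
r\le C\eps+C\int_{t_0}^T\gamma\,dt .
\end{equation}

We next bound $\gamma$. We have $Q_x(u)-Q_x(\hat u)=\Gamma_xv$, where
$\Gamma_x=-\int_0^1D^2\sfH_x(u+\theta v)d\theta$ is symmetric and $0\le\Gamma_x\le CI$. Thus
$\|\Gamma_xv\|^2\le Cv\cdot\Gamma_xv$. As $\sum_xm_x\le1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{coco}
\gamma^2\le C\sum_xm_x\,(Q_x(u)-Q_x(\hat u))\cdot v .
\end{equation}
With $\delta=\sfH(\hat u)-\sfH(u)$, the two differential equations give
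\[
-\frac d{dt}(\rho\cdot v)=\hat\mu\cdot[\delta-Q(\hat u)v]+\mu\cdot[Q(u)v-\delta]
+\rho\cdot(F(\hat\mu)-F(\mu))+\calO(\eps r).
\]
By concavity both brackets have nonnegative coordinates, so replacing $\hat\mu$ and $\mu$ in front
of them by $m$ can only decrease the right side. The brackets add up to $(Q(u)-Q(\hat u))v$. By
\eqref{coco} and the monotonicity of $F$,
\[
-\frac d{dt}(\rho\cdot v)\ge C^{-1}\gamma^2-C\eps r .
\]
Now $\rho(t_0)\cdot v(t_0)\le C\eps r$, and $\rho(T)\cdot v(T)\ge-\eps r$ by the monotonicity of
$G$. Integrating, we obtain $\int_{t_0}^T\gamma^2dt\le C\eps r$. Then \eqref{forward} and
$\eps\le r$ give $r\le C\sqrt{\eps r}$, and so $r\le C\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm31}]
Taking $\eps=0$ in Lemma \ref{lem32} shows that the solution $(\mu,u)$ of \eqref{MFG} is unique.
Define $U(t_0,\eta)=u(t_0)\in\R^d$, with coordinates $U(t_0,x,\eta)$.

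\medskip\noindent{\bf Regularity in $\eta$.} Let $z^0$ and $z^1$ be the solutions $(\mu,u)$ started
from $(t_0,\eta^0)$ and $(t_0,\eta^1)$. Then $z^1$ is an $\|\eta^1-\eta^0\|$-solution of the
problem solved by $z^0$, so
\begin{equation}\label{lip}
\sup_{[t_0,T]}\|z^1-z^0\|\le C\|\eta^1-\eta^0\|.
\end{equation}
In particular $U$ is Lipschitz in $\eta$. For $\theta\in[0,1]$ put
$z^\theta=(1-\theta)z^0+\theta z^1$ and $\eta^\theta=(1-\theta)\eta^0+\theta\eta^1$. If a map $\Phi$
has a Lipschitz derivative on the convex set $\calK$, Taylor's formula at $z^\theta$ gives
\[
\|\Phi(z^\theta)-(1-\theta)\Phi(z^0)-\theta\Phi(z^1)\|\le C\theta(1-\theta)\|z^1-z^0\|^2 .
\]
This applies to $Q(u)^\top\mu$, to $\sfH(u)+F(\mu)$, and to $G(\mu)$. In view of \eqref{lip},
$z^\theta$ is an $\eps$-solution of \eqref{MFG} started from $(t_0,\eta^\theta)$, with
$\eps=C\theta(1-\theta)\|\eta^1-\eta^0\|^2$. Lemma \ref{lem32}, evaluated at time $t_0$, yields
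\[
\|U(t_0,\eta^\theta)-(1-\theta)U(t_0,\eta^0)-\theta U(t_0,\eta^1)\|
\le C\theta(1-\theta)\|\eta^1-\eta^0\|^2 .
\]
By Lemma \ref{lemA}, $\nabla_\eta U$ exists and is Lipschitz in $\eta$, uniformly in $t$.

\medskip\noindent{\bf Continuity in $t$.} Let $(\mu,u)$ start from $(t_0,\eta)$. By uniqueness,
$U(s,\mu(s))=u(s)$ for $s\ge t_0$. Hence
\begin{equation}\label{time}
U(s,\eta)-U(t_0,\eta)=[u(s)-u(t_0)]-[U(s,\mu(s))-U(s,\eta)].
\end{equation}
Both brackets are $\calO(s-t_0)$, so $U$ is jointly continuous. As $\theta\downarrow0$, the
continuous functions $\theta^{-1}[U(t,x,\eta+\theta(e_y-\eta))-U(t,x,\eta)]$ converge uniformly to
$\nabla_\eta U(t,x,\eta)\cdot(e_y-\eta)$. Taking differences in $y$ shows that $\nabla_\eta U$ is
jointly continuous.

\medskip\noindent{\bf The equation.} Divide \eqref{time} by $s-t_0$ and let $s\downarrow t_0$. The
right derivative of $U(\cdot,x,\eta)$ at $t_0$ exists and equals
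\[
-\sfH_x(U(t_0,\eta))-F_x(\eta)-\nabla_\eta U(t_0,x,\eta)\cdot Q(U(t_0,\eta))^\top\eta .
\]
A continuous function with a continuous right derivative is continuously differentiable. Since
also $U(T,\cdot)=G$, the function $U$ is a classical solution of \eqref{ME}.

\medskip\noindent{\bf Uniqueness.} Let $\tilde U$ be a classical solution; it is Lipschitz in
$\eta$. As in Section \ref{sec23}, solve $\dot\mu=Q(\tilde U(t,\mu))^\top\mu$ with $\mu(t_0)=\eta$.
By the chain rule, $(\mu(t),\tilde U(t,\mu(t)))$ solves \eqref{MFG}. Hence
$\tilde U(t_0,\eta)=U(t_0,\eta)$.

\medskip\noindent{\bf The remaining assumptions.} For $y\ne x$ we have
$a^*_y(x,\eta,p)=\partial_{p_y}H_1(x,p)$. This gives Assumption \ref{as23} and part 3 of
Assumption \ref{as22}. Finally, \eqref{HJB} is an ordinary differential equation with a locally
Lipschitz right side. By \eqref{linear} and Lemma \ref{lem21}, its solution is bounded by $K$, and
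so exists and is unique on all of $[0,T]$.
\end{proof}

\appendix
\section{A calculus lemma}
This is a standard fact (see \cite[Section 3.3]{CS}); we include a proof that covers the boundary
of the simplex.

\begin{lemma}\label{lemA}
Let $\phi:\calP\to\R$ be continuous, and suppose that for all $\eta,\eta'\in\calP$ and
$\theta\in[0,1]$,
\[
|\phi((1-\theta)\eta+\theta\eta')-(1-\theta)\phi(\eta)-\theta\phi(\eta')|
\le c\,\theta(1-\theta)\|\eta'-\eta\|^2 .
\]
Then $\phi$ is differentiable on $\calP$, and $\nabla\phi$ is Lipschitz with constant $6c$.
\end{lemma}
\begin{proof}
The hypothesis says that $\phi+c\|\cdot\|^2$ is convex and $\phi-c\|\cdot\|^2$ is concave. At a
point $\eta$ of the relative interior, supporting hyperplanes give $p,q\in\calM$ such that
\[
p\cdot h-c\|h\|^2\le\phi(\eta+h)-\phi(\eta)\le q\cdot h+c\|h\|^2\qquad\text{whenever }\eta+h\in\calP.
\]
Letting $h\to0$ in every direction forces $p=q=:\nabla\phi(\eta)$. Thus
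$E(\eta,h):=\phi(\eta+h)-\phi(\eta)-\nabla\phi(\eta)\cdot h$ satisfies $|E(\eta,h)|\le c\|h\|^2$.
For small $h,k\in\calM$ with $\|k\|=\|h\|$,
\[
(\nabla\phi(\eta+h)-\nabla\phi(\eta))\cdot k=E(\eta,h+k)-E(\eta,h)-E(\eta+h,k)\le6c\|h\|^2 .
\]
So $\|\nabla\phi(\eta+h)-\nabla\phi(\eta)\|\le6c\|h\|$ for small $h$. Subdividing segments gives the
same bound throughout the relative interior. Hence $\nabla\phi$ extends to a Lipschitz function on
$\calP$, and the bound on $E$ extends by continuity.
\end{proof}

\end{document}
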